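\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\clen}{{\rm clen}}
\newcommand{\xlen}{{\rm xlen}}
\newcommand{\vlen}{{\rm vlen}}
\newcommand{\erate}{{\cal E}}
\newcommand{\rrate}{{\cal R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{duallemma}[theorem]{\bf Duality Lemma}
\newtheorem{schedlemma}[theorem]{\bf Poisson Schedule Lemma}
\newtheorem{cutlemma}[theorem]{\bf Cut Lemma}
\newtheorem{cutcorollary}[theorem]{\bf Cut Corollary}
\newtheorem{corelemma}[theorem]{\bf Core Lemma}
\newtheorem{poilower}[theorem]{\bf Poisson Failures Lower Bound Theorem}
\newtheorem{genlower}[theorem]{\bf General Lifetimes Lower Bound Theorem}
\newtheorem{captheorem}[theorem]{\bf Capacity Theorem}
\newtheorem{hightheorem}[theorem]{\bf High Rate Theorem}
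\newtheorem{pooltheorem}[theorem]{\bf Pooled Poisson Failures Theorem}
\newtheorem{stairtheorem}[theorem]{\bf Staircase General Lifetimes Theorem}

\begin{document}

\title{The exact source data capacity of distributed storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distributed storage system keeps source data on $N$ nodes of $\clen$ bits each. Nodes fail at random and are replaced by empty ones, which erases bits at a rate $\erate$. A repairer that reads from the nodes at a rate $\rrate$ must keep the source data recoverable. Luby showed that for Poisson failures the source data capacity approaches $(1-\erate/(2\rrate))\cdot N\cdot\clen$ when both $N$ and $\rrate/\erate$ grow.

We determine the capacity at every fixed ratio $\rrate/\erate$. As $N$ grows, it is asymptotic to
\begin{equation}
\label{main eq}
\frac{\rrate}{\erate}\cdot\ln\left(1+\frac{\erate}{\rrate}\right)\cdot N\cdot\clen .
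\end{equation}
We also determine the capacity for every distribution of node lifetimes with finite mean, in terms of staircases inscribed under the survival curve.

Below capacity, a Reed-Solomon repairer that reads at a steady rate preserves the source data for a time exponential in $N$. Above capacity, every repairer loses it within a bounded number of node lifetimes, except with probability exponentially small in $N$.
\end{abstract}

\begin{IEEEkeywords}
distributed storage, capacity, strong converse, repair bandwidth, erasure codes, lazy repair, renewal processes.
\end{IEEEkeywords}

\section{Overview of storage systems and results}
\label{overview sec}

Large storage systems outlive their hardware. They pay for this with space, because a fraction $\beta$ of their storage holds redundancy, and with network traffic, because lost redundancy has to be rebuilt from surviving data. Replication and short erasure codes are usually repaired soon after each failure. Liquid systems~\cite{Liquid} use long codes and let many fragments of an object disappear before repairing it, so that one read of the object replaces many fragments.

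Luby~\cite{Luby16} asked for the best tradeoff between the two costs over all possible designs. Write $\rho=\rrate/\erate$, and let $\rho^*(\beta)$ be the least $\rho$ that sustains storage overhead $\beta$ under Poisson failures as $N$ grows. The main theorems of~\cite{Luby16} state that
\begin{equation}
\label{old eq}
\frac{1-\beta}{\ln\frac{1}{1-2\beta}}\;\le\;\rho^*(\beta)\;\le\;(1-\beta)\left(1+\frac{1}{2\beta}\right),
\end{equation}
where the lower bound requires $\beta<1/2$. The ratio of the two sides tends to one as $\beta\to0$. The subsequent papers~\cite{Luby21},~\cite{LR21} also establish optimality in this limit. To our knowledge, $\rho^*(\beta)$ was not known for any fixed $\beta\in(0,1)$.

We prove that for every $\beta\in(0,1)$,
\begin{equation}
\label{rhostar eq}
\rho^*(\beta)=\frac{1}{e^T-1},\quad\mbox{where $T>0$ solves}\quad\frac{T}{e^T-1}=1-\beta .
\end{equation}
This is Equation~\eqref{main eq} solved for the read rate. It strictly improves both sides of~\eqref{old eq}. Table~\ref{rate table} gives values across the range of overheads used in practice.

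\begin{table}[h]
\centering
\caption{Least ratio of read rate to erasure rate under Poisson failures}
\label{rate table}
\begin{tabular}{cccc}
\toprule
$\beta$ & lower bound of~\cite{Luby16} & exact value & upper bound of~\cite{Luby16}\\
\midrule
$1/20$ & 9.02 & 9.34 & 10.45\\
$1/10$ & 4.03 & 4.34 & 5.40\\
$1/3$ & 0.607 & 0.874 & 1.667\\
$1/2$ & none & 0.398 & 1.000\\
$2/3$ & none & 0.175 & 0.583\\
\bottomrule
\end{tabular}
\end{table}

Disk lifetimes observed in the field are not exponential~\cite{SG07}. When the failure rate depends on age, a repairer can partly predict failures, and the lower bounds for Poisson failures no longer apply. Capacity Theorem~\ref{cap thm}, our main result, gives the capacity for every lifetime distribution with finite mean. High Rate Theorem~\ref{high thm} then shows that, for lifetimes with an almost everywhere continuous density, the leading term $\erate/(2\rrate)$ of the overhead is multiplied by an explicit constant. This constant is one for exponential lifetimes and is smaller than one otherwise.

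The lower bounds rest on one inequality. At any moment, a node can contribute to future recovery neither more than it stores nor more than will be read from it before it fails. We average this inequality over time and round the reads of an arbitrary repairer to reads of whole nodes. What remains is the problem of choosing the ages at which to read a single node. The repairers reverse the reduction: they group nodes by age and read each group at the chosen ages.

\section{Distributed storage model}
\label{model sec}

We use the model of~\cite{Luby16}, extended to general lifetimes. All functions describing a repairer are assumed measurable.

\subsection{Architecture}

The system has $N\ge2$ {\em slots}. At each time, each slot is occupied by one node that stores $\clen$ bits. The source data $X$ is uniform on $\{0,1\}^{\xlen}$, and the storage overhead is $\beta=1-\xlen/(N\cdot\clen)$. The repairer has $\vlen$ bits of reliable memory. The {\em state} consists of this memory and the contents of the $N$ nodes. As in~\cite{Luby16}, asymptotic statements assume $\clen\ge N$ and $\vlen=o(N\cdot\clen)$.

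\subsection{Failures}

Node lifetimes are independent copies of a random variable $L>0$ with finite mean. We take the mean lifetime as the unit of time, so that $\erate=N\cdot\clen$. The {\em survival function}
\[ S(a)=\Prob{L>a} \]
then has integral one over $[0,\infty)$. Poisson failures are the case $S(a)=e^{-a}$.

A node installed at time $b$ with lifetime $L$ occupies its slot during $[b,b+L)$. At time $b+L$ it fails, and a node containing zeroes is installed. The {\em failure sequence} $\omega_j$ is the set of failure times of slot $j$, and its {\em history through $t$} is $\omega_j\cap(-\infty,t]$.

The system is in steady state: $\omega_1,\ldots,\omega_N$ are independent stationary renewal processes on the real line, independent of $X$. We use three standard properties of such a process~\cite[Ch.~V]{Asmussen}.
\begin{itemize}
\item[(F1)] At any fixed time, the age of the current node and its remaining lifetime each have density $S$.
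\item[(F2)] The expected number of failures in $(0,H]$ is $H$.
\item[(F3)] Given the history through the $\ell$th failure after time $0$, the lifetime of the node installed at that failure is distributed as $L$.
\end{itemize}

\subsection{Storer, repairer and recoverer}

The {\em storer} sets the state at time $0$ to an arbitrary function of $X$ and the histories through $0$.

The {\em repairer} knows the time and all histories through the present, at no cost. It performs finitely many instantaneous reads and writes in each bounded interval. In a write, it changes bits stored at a node. In a read, it sends a request to a node and receives a reply, which may be any function of the request and the contents of that node. Thus the lower bounds cover the local-computation repairers of~\cite{Luby16}. The request determines the length of the reply or, more generally, a prefix-free set of admissible replies. Only the bits of the replies count towards the read rate.

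A failure at time $t$ precedes the operations at time $t$, and the state at time $t$ is taken after them. What the repairer does after time $t$ is determined causally by its memory at time $t$, the clock, the histories and the replies it receives. We treat deterministic repairers; for randomized ones, condition on the random bits.

The {\em recoverer} maps the state at time $t$ and the histories through $t$ to a string. The source data is {\em recoverable} at time $t$ if this string equals $X$.

The state at any time $t_0$ is a function of $X$ and the histories through $t_0$. By stationarity, each lower bound stated below for an interval starting at $0$ therefore holds for an interval starting at any $t_0\ge0$.

\subsection{Schedules}
\label{schedule sec}

A {\em schedule} is a finite, possibly empty, list $\ba=(a_1,\ldots,a_n)$ of ages with $0=a_0<a_1<\cdots<a_n$. Define
\[ A(\ba)=\sum_{i=1}^n S(a_i)(a_i-a_{i-1}),\qquad Q(\ba)=\sum_{i=1}^n S(a_i). \]
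Here $A(\ba)\le1$ is the area of a staircase inscribed under $S$. If a node is read in full at each age of the schedule that it reaches, then $Q(\ba)$ is the expected number of reads.

For $\rho\ge0$, let
\begin{equation}
\label{C eq}
C_S(\rho)=\sup\left\{\sum_l\pi_lA(\ba^l)\;:\;\sum_l\pi_lQ(\ba^l)\le\rho\right\},
\end{equation}
where the supremum is over finitely many schedules $\ba^l$ and weights $\pi_l>0$ that sum to one. We will prove that $C_S(\rho)$ is the capacity as a fraction of $N\cdot\clen$. For $\theta\ge0$, let
\[ g(\theta)=\sup_{\ba}\,\bigl(A(\ba)-\theta Q(\ba)\bigr)\in[0,1]. \]

\begin{duallemma}
\label{dual lemma}
For $\rho>0$,
\[ C_S(\rho)=\min_{\theta\ge0}\,\bigl(g(\theta)+\theta\rho\bigr). \]
\end{duallemma}
\begin{IEEEproof}
Averaging $A\le g(\theta)+\theta Q$ over a combination in~\eqref{C eq} gives $C_S(\rho)\le g(\theta)+\theta\rho$ for every $\theta\ge0$.

The function $C_S$ is concave and nondecreasing, so it has a supporting line at $\rho$ of some slope $\theta\ge0$. Every schedule satisfies
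\[ A(\ba)\le C_S(Q(\ba))\le C_S(\rho)+\theta(Q(\ba)-\rho). \]
Hence $g(\theta)+\theta\rho\le C_S(\rho)$ for this $\theta$.
\end{IEEEproof}

\begin{schedlemma}
\label{sched lemma}
If $S(a)=e^{-a}$, then $C_S(\rho)=\rho\ln(1+1/\rho)$ for all $\rho>0$.
\end{schedlemma}
\begin{IEEEproof}
Let $T=\ln(1+1/\rho)$. For the schedule $(T,2T,\ldots,nT)$ we have $A=TQ$, and $Q$ increases to $1/(e^T-1)=\rho$ as $n$ grows. Thus $C_S(\rho)\ge\rho T$.

Let $\theta=T-1+e^{-T}\ge0$. For every $\Delta$, the inequality $1+\Delta-T\le e^{\Delta-T}$ says that $\Delta-\theta\le e^{-T}(e^{\Delta}-1)$. Taking $\Delta=a_i-a_{i-1}$ and multiplying by $S(a_i)$ gives
\[ S(a_i)(a_i-a_{i-1}-\theta)\le e^{-T}\bigl(S(a_{i-1})-S(a_i)\bigr). \]
Summing over $i$ shows that $g(\theta)\le e^{-T}$. Since $(1+\rho)e^{-T}=\rho$,
\begin{equation}
\label{identity eq}
e^{-T}+\rho\,(T-1+e^{-T})=\rho T ,
\end{equation}
and Duality Lemma~\ref{dual lemma} gives $C_S(\rho)\le\rho T$.
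\end{IEEEproof}

\section{Emulating repairers across a cut}
\label{cut sec}

Fix a repairer, a recoverer and a horizon $H>0$. For $t\in[0,H]$, let $d_j(t)$ be the first failure time of slot $j$ after $t$. Define
\[
\kappa_j(t)=
\begin{cases}
1 & \mbox{if } d_j(t)>H,\\[2pt]
\min\left\{1,\dfrac{\mbox{bits read from slot $j$ during }(t,d_j(t))}{\clen}\right\} & \mbox{otherwise.}
\end{cases}
\]
The {\em cut} at time $t$ is
\[ K(t)=\sum_{j=1}^N\kappa_j(t). \]
It depends on the source data and the failure sequences. The next lemma puts the emulation argument of~\cite{Luby16} in the form of a Kraft inequality, which can then be averaged over $t$.

\begin{cutlemma}
\label{cut lemma}
Fix the failure sequences, and let ${\cal X}$ be the set of values of the source data that are recoverable at time $H$. For each $t\in[0,H]$,
\[ \sum_{x\in{\cal X}}2^{-\clen\cdot K(t)}\le2^{\vlen+N}. \]
\end{cutlemma}
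\begin{IEEEproof}
Call the nodes present at time $t$ {\em old}. Consider the following experiment, which knows the failure sequences but not the source data.

It guesses, uniformly at random, the memory at time $t$, a subset $W$ of the old nodes, and the contents at time $t$ of the nodes in $W$. It then runs the repairer over $(t,H]$. It maintains the contents of the nodes in $W$ and of all nodes installed after $t$, and it answers requests to those nodes from their contents. For an old node outside $W$, it ignores writes, and it answers each request by tossing fair coins until they form an admissible reply. If the run reaches time $H$ and no old node outside $W$ remains, it outputs the result of the recoverer. Otherwise it has no output.

Let $x\in{\cal X}$, and consider the true execution on $x$. Let $W_x$ consist of the old nodes with $\kappa_j(t)=1$. Every other old node fails by time $H$, and exactly $\clen\cdot\kappa_j(t)$ bits are read from it after time $t$. Admissible replies are prefix-free. Hence the probability that $W=W_x$, and that all guesses and coin tosses agree with the true execution, is
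\[ 2^{-\vlen-N-\clen\cdot K(t)}. \]
In that event the experiment reaches the true state at time $H$ and outputs $x$. The probabilities of distinct outputs sum to at most one.
\end{IEEEproof}

Define the normalized size of the source data by
\begin{equation}
\label{shat eq}
\hat s=\frac{\xlen-\vlen-N-\clen}{N\cdot\clen}.
\end{equation}
Our asymptotic assumptions give $\hat s=1-\beta-o(1)$.

\begin{cutcorollary}
\label{cut cor}
Let $\nu$ be a fixed probability measure on $[0,H]$, and let $\bar K=\int K(t)\,d\nu(t)$. Then
\[ \Prob{\bar K\le\hat sN\mbox{ and $X$ is recoverable at time }H}\le2^{-\clen}. \]
\end{cutcorollary}
\begin{IEEEproof}
Fix the failure sequences. By convexity and Cut Lemma~\ref{cut lemma},
\[ \sum_{x\in{\cal X}}2^{-\clen\cdot\bar K}\le\int\sum_{x\in{\cal X}}2^{-\clen\cdot K(t)}\,d\nu(t)\le2^{\vlen+N}. \]
So at most $2^{\vlen+N+\hat sN\cdot\clen}=2^{\xlen-\clen}$ elements of ${\cal X}$ have $\bar K\le\hat sN$.
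\end{IEEEproof}

\section{Core lower bounds}
\label{core sec}

It remains to show that a repairer that reads little has a small cut. The repairer may read arbitrary amounts, and its reads from one slot may depend on the source data and on the failures in all other slots. This section reduces it to a rule that makes yes-or-no decisions about a single slot.

\subsection{Marks}

Let $r_j(t)$ be the number of bits read from slot $j$ during $(0,t]$, divided by $\clen$. Let $U_1,\ldots,U_N$ be uniform on $[0,1)$, independent of each other and of everything else. They are used only in the analysis, and $\E_U$ denotes expectation over them alone. The set of {\em marks} of slot $j$ is
\[ M_j=\bigl\{t\in(0,H]\;:\;(r_j(t^-),r_j(t)]\mbox{ contains a point of }U_j+\mathbb{Z}\bigr\}. \]
This set is finite.

An interval of length $r$ meets $U_j+\mathbb{Z}$ with probability $\min\{1,r\}$. Consequently, for $t\in[0,H]$ and any function $h\ge0$,
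\begin{align}
\E_U\,\mathbf{1}\bigl\{d_j(t)>H\mbox{ or }M_j\cap(t,d_j(t))\ne\emptyset\bigr\}&=\kappa_j(t),\label{mark cut eq}\\
\E_U\sum_{u\in M_j}h(u)&\le\int_{(0,H]}h(u)\,dr_j(u).\label{mark cost eq}
\end{align}
Thus replacing reads by marks preserves the cut on average and does not increase the cost.

\subsection{Scores}

The $n$th {\em grid} consists of the times $t_i=iH/n$ for $i=1,\ldots,n$. For a finite set $M\subset(0,H]$, let $M^{(n)}$ be obtained by rounding each element up to this grid. A {\em solo rule} chooses a subset $M(\omega)$ of a grid from the failure sequence $\omega$ of one slot, in such a way that whether $t_i\in M(\omega)$ depends only on the history of $\omega$ through $t_i$.

A measurable function $y(\omega,M)$ of one failure sequence and one finite set $M\subset(0,H]$ is a {\em $(\Lambda,\mu)$-score} if the following hold.
\begin{itemize}
\item[(S1)] $\liminf_{n\to\infty}y(\omega,M^{(n)})\ge y(\omega,M)$ for all $\omega$ and $M$.
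\item[(S2)] There is a measurable function $\hat y\ge y$, with values in $[0,\Lambda]$, such that $\E\,\hat y(\omega,M(\omega))\le\mu$ for every solo rule on every grid.
\end{itemize}

\begin{corelemma}
\label{core lemma}
Let $y$ be a $(\Lambda,\mu)$-score. For any repairer, let $Y=\E_U\sum_{j=1}^Ny(\omega_j,M_j)$. Then for every $\epsilon>0$,
\[ \Prob{Y\ge N(\mu+\epsilon\Lambda)}\le e^{-2\epsilon^2N}. \]
\end{corelemma}
\begin{IEEEproof}
Let $\eta=4\epsilon/\Lambda$ and $\Gamma=\exp(\eta\mu+\eta^2\Lambda^2/8)$. Hoeffding's lemma~\cite{Hoeffding} states that a random variable with values in $[0,\Lambda]$ and mean at most $\mu$ has moment generating function at most $\Gamma$ at $\eta$.

Fix $n$, and identify subsets of the grid with vectors $\alpha\in\{0,1\}^n$. First consider one slot. Let ${\cal F}_i$ be the $\sigma$-field generated by its history through $t_i$. Define finitely many random variables by
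\begin{align*}
F_{n+1}(\alpha_1,\ldots,\alpha_n)&=e^{\eta\hat y(\omega,\alpha)},\\
F_i(\alpha_1,\ldots,\alpha_{i-1})&=\max_{\alpha_i\in\{0,1\}}\E\bigl[F_{i+1}(\alpha_1,\ldots,\alpha_i)\mid{\cal F}_i\bigr],\qquad i=n,\ldots,1.
\end{align*}
Choosing a maximizing $\alpha_i$ for $i=1,\ldots,n$ in turn defines a solo rule $\alpha^*$. By the tower property, (S2) and Hoeffding's lemma,
\begin{equation}
\label{solo eq}
\E F_1=\E\,e^{\eta\hat y(\omega,\alpha^*)}\le\Gamma.
\end{equation}

Now consider all slots, with $X$ and $U_1,\ldots,U_N$ fixed. Write ${\cal F}_{j,i}$ and $F_{j,i}$ for the objects above in slot $j$, and let ${\cal G}_i$ be generated by ${\cal F}_{1,i},\ldots,{\cal F}_{N,i}$. Let $(\alpha_{j,1},\ldots,\alpha_{j,n})$ represent $M_j^{(n)}$. The bit $\alpha_{j,i}$ records whether $M_j$ meets $(t_{i-1},t_i]$, where $t_0=0$, so it is ${\cal G}_i$-measurable. Put
\[ \Pi_i=\prod_{j=1}^NF_{j,i}(\alpha_{j,1},\ldots,\alpha_{j,i-1}). \]
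Given ${\cal G}_i$, all arguments appearing in $\Pi_{i+1}$ are fixed. The failure sequences are conditionally independent given ${\cal G}_i$, and the conditional law of $\omega_j$ is its law given ${\cal F}_{j,i}$. The conditional expectation of the product therefore factors, and the definition of $F_{j,i}$ gives $\E[\Pi_{i+1}\mid{\cal G}_i]\le\Pi_i$. By independence and~\eqref{solo eq},
\[ \E\exp\Bigl(\eta\sum_j\hat y(\omega_j,M_j^{(n)})\Bigr)=\E\,\Pi_{n+1}\le\E\,\Pi_1\le\Gamma^N. \]

Let $n\to\infty$. From $y\le\hat y$, (S1) and Fatou's lemma,
\[ \E\exp\Bigl(\eta\sum_jy(\omega_j,M_j)\Bigr)\le\Gamma^N. \]
Average over $X$ and $U_1,\ldots,U_N$, and apply Jensen's inequality to $\E_U$. This gives $\E\,e^{\eta Y}\le\Gamma^N$. By Markov's inequality, the probability in the lemma is at most
\[ \exp\bigl(N(-\eta\epsilon\Lambda+\eta^2\Lambda^2/8)\bigr)=e^{-2\epsilon^2N}. \]
\end{IEEEproof}

\section{Main lower bounds}
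\label{main sec}

For Poisson failures, a single cut gives the optimal bound over a short interval. For general lifetimes, we average the cut over a longer one.

\subsection{Poisson failures lower bound}

\begin{poilower}
\label{poi thm}
Let $S(a)=e^{-a}$, $\rho>0$, $\epsilon>0$ and $T=\ln(1+1/\rho)$. Suppose that
\[ \hat s\ge\rho\ln(1+1/\rho)+2\epsilon. \]
For any repairer and recoverer, with probability at least $1-e^{-2\epsilon^2N}-2^{-\clen}$, one or both of the following hold.
\begin{itemize}
\item[(1)] For some $t\le T$, more than $(\rho t+\epsilon)\cdot N\cdot\clen$ bits are read during $(0,t]$.
\item[(2)] The source data is unrecoverable at time $T$.
\end{itemize}
\end{poilower}
\begin{IEEEproof}
Take $H=T$. For one slot, let $d$ be the first failure time after $0$, and let $\tau=\min M$, with $\tau=\infty$ if $M$ is empty. Define
\[
y(\omega,M)=\begin{cases}e^{\tau-T}&\mbox{if }\tau<d,\\ \mathbf{1}\{d>T\}&\mbox{otherwise.}\end{cases}
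\]

We check that $y$ is a $(1,e^{-T})$-score with $\hat y=y$. Its values lie in $[0,1]$. Rounding up preserves $\tau\ge d$, and it preserves $\tau<d$ on all sufficiently fine grids, so (S1) holds.

For (S2), condition on the history through $0$, given which $d$ is exponential with mean one. Until time $d$, a solo rule sees no new failures. Either it would never mark in the absence of failures, and then $\E y=\Prob{d>T}=e^{-T}$. Or it would first mark at a determined time $\tau_0\le T$, and then $\E y=\Prob{d>\tau_0}\,e^{\tau_0-T}=e^{-T}$.

Let $h(u)=1-e^{u-T}=\int_u^Te^{t-T}\,dt$. Then
\[ y(\omega,M)\ge\mathbf{1}\{d>T\mbox{ or }\tau<d\}-\sum_{u\in M}h(u). \]
Equations~\eqref{mark cut eq} and~\eqref{mark cost eq} give
\[ K(0)\le Y+\sum_j\int_{(0,T]}h\,dr_j=Y+\int_0^Te^{t-T}\sum_jr_j(t)\,dt. \]
If (1) is false, the last integral is at most
\[ N\int_0^Te^{t-T}(\rho t+\epsilon)\,dt\le N\bigl(\rho\,(T-1+e^{-T})+\epsilon\bigr). \]
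By Core Lemma~\ref{core lemma}, $Y<N(e^{-T}+\epsilon)$ except with probability $e^{-2\epsilon^2N}$. Outside this exception, if (1) is false then~\eqref{identity eq} gives
\[ K(0)<N(\rho T+2\epsilon)\le\hat sN. \]
Apply Cut Corollary~\ref{cut cor} with $\nu$ concentrated at $0$.
\end{IEEEproof}

\subsection{General lifetimes lower bound}

The two ends of the interval $[0,H]$ contribute an error measured by
\[ \psi(H)=\int_0^\infty\min\{1,a/H\}\,S(a)\,da. \]
By dominated convergence, $\psi(H)$ decreases to zero as $H$ grows. For Poisson failures, $\psi(H)\le1/H$.

\begin{genlower}
\label{gen thm}
Fix $S$, $\theta\ge0$, $H>0$ and $\epsilon>0$. For any repairer and recoverer, let $\hat\rho$ be the number of bits read during $(0,H]$, divided by $\erate H$. With probability at least $1-e^{-2\epsilon^2N}-2^{-\clen}$, one or both of the following hold.
\begin{itemize}
\item[(1)] $\theta\hat\rho>\hat s-g(\theta)-2\psi(H)-\epsilon$.
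\item[(2)] The source data is unrecoverable at time $H$.
\end{itemize}
\end{genlower}
\begin{IEEEproof}
For one slot, let $d(t)$ be the first failure time after $t$. Define
\[ z(\omega,M)=\int_0^H\mathbf{1}\bigl\{d(t)>H\mbox{ or }M\cap(t,d(t))\ne\emptyset\bigr\}\,dt,\qquad y(\omega,M)=z(\omega,M)-\theta|M|. \]
We show that $y$ is an $(H,\mu)$-score with $\mu=H(g(\theta)+2\psi(H))$.

If $M$ meets the open interval $(t,d(t))$, then so does $M^{(n)}$ for all large $n$. Also $|M^{(n)}|\le|M|$. Fatou's lemma now gives (S1).

To define $\hat y$, consider a node $v$ that occupies the slot at some time in $[0,H]$. Its {\em start} is the later of $0$ and its installation time. Its marks are the elements of $M$ at which it occupies the slot. Scan these marks in increasing order. The {\em gap} of a mark is its distance from the last mark of $v$ kept so far, or from the start of $v$ if none has been kept. Keep the mark if its gap exceeds $\theta$. Let
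\[ p_v=\sum_{\mbox{\scriptsize kept marks of }v}(\mbox{gap}-\theta)\;\ge0. \]
Let $z_v$ be the time from the start of $v$ to its last mark, or zero if it has no marks. We claim that
\begin{equation}
\label{thin eq}
z_v-\theta\cdot(\mbox{number of marks of }v)\le p_v.
\end{equation}
If no mark is discarded, this is an equality. Otherwise $z_v$ exceeds the sum of the kept gaps by at most $\theta$, and the left side is charged at least $\theta$ for the discarded marks. This proves the claim.

Call the node present at time $H$ {\em final}, and let $z^*$ be the time from its start to $H$. Then $z=z^*+\sum_{v\mbox{\scriptsize\ not final}}z_v$. Define
\[ \hat y=z^*+\sum_{v\mbox{\scriptsize\ not final}}p_v. \]
By~\eqref{thin eq}, $y\le\hat y$. Each term is nonnegative and is at most the time its node spends in $[0,H]$, so $0\le\hat y\le H$.

Now let $M$ be chosen by a solo rule. The term of the node present at time $0$ is at most $\min\{d(0),H\}$. Therefore
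\[ \hat y\le\min\{d(0),H\}+z^*+\sum_{v\mbox{\scriptsize\ installed in }(0,H]}p_v. \]
By (F1), each of the first two terms has expectation $H\psi(H)$.

Consider the node $v$ installed at the $\ell$th failure after $0$, and condition on the history through that failure. While $v$ survives, the rule sees no new failures. The ages at which $v$ would receive kept marks, if it never failed, thus form a determined schedule $\ba$. The $i$th of these marks is placed exactly when the lifetime of $v$ exceeds $a_i$. By (F3), the conditional expectation of $p_v$ is
\[ \sum_iS(a_i)(a_i-a_{i-1}-\theta)\le g(\theta). \]
Summing over $\ell$ and using (F2) bounds the expectation of the last term by $Hg(\theta)$. This proves (S2).

Let $\bar K=\frac1H\int_0^HK(t)\,dt$. Equations~\eqref{mark cut eq} and~\eqref{mark cost eq} give $Y\ge H\bar K-\theta\hat\rho NH$. By Core Lemma~\ref{core lemma}, except with probability $e^{-2\epsilon^2N}$,
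\[ \bar K<N\bigl(g(\theta)+\theta\hat\rho+2\psi(H)+\epsilon\bigr). \]
If (1) is false, the right side is at most $\hat sN$. Apply Cut Corollary~\ref{cut cor} with $\nu$ uniform on $[0,H]$.
\end{IEEEproof}

\subsection{Distributed storage source data capacity}
\label{cap sec}

The next theorem says that the source data capacity is $C_S(\rho)\cdot N\cdot\clen$ to first order in $N$. Its first part uses the repairer of Section~\ref{stair sec}.

\begin{captheorem}
\label{cap thm}
Fix a lifetime distribution with mean one and survival function $S$. Fix $\rho>0$ and $s>0$.
\begin{itemize}
\item[(a)] Suppose $s<C_S(\rho)$. There is $\gamma>0$ such that, for all large $N$, some repairer with $\xlen\ge s\cdot N\cdot\clen$ keeps the source data recoverable throughout $[0,e^{\gamma N}]$ with probability at least $1-e^{-\gamma N}$. It uses no local computation and has $\vlen=O(N\log N)$. It reads at most $\rho\erate t+O(N\log N)$ bits in every interval of length $t$.
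\item[(b)] Suppose $s>C_S(\rho)$. There are $H_0$ and $\gamma>0$ such that the following holds for all large $N$, all $H\ge H_0$, and every repairer and recoverer with $\xlen\ge s\cdot N\cdot\clen$. The probability that at most $\rho\erate H$ bits are read during $(0,H]$ and the source data is recoverable at time $H$ is at most $e^{-\gamma N}$.
\end{itemize}
For Poisson failures, $C_S(\rho)=\rho\ln(1+1/\rho)$.
\end{captheorem}
\begin{IEEEproof}
For (a), choose a combination in~\eqref{C eq} with $\sum_l\pi_lA(\ba^l)>s$. Delete all ages at which $S$ vanishes, which changes neither $A$ nor $Q$. Divide the storage of every node into parts of $\lfloor\pi_l\cdot\clen\rfloor$ bits. In part $l$, run the repairer of Staircase General Lifetimes Theorem~\ref{stair thm} for $\ba^l$, leaving the part unused if $\ba^l$ is empty.

For sufficiently small fixed $\epsilon$ and $\delta$, and all large $N$, the parts together store at least $s\cdot N\cdot\clen$ bits. Their read rates sum to at most $\rho\erate$. A union bound over the parts bounds the probability of loss during $[0,H]$ by $O((H+1)e^{-\gamma'N})$ for a constant $\gamma'>0$. Take $\gamma=\gamma'/3$.

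For (b), choose $\theta$ with $g(\theta)+\theta\rho=C_S(\rho)$, using Duality Lemma~\ref{dual lemma}. Let $\epsilon=(s-C_S(\rho))/3$, and choose $H_0$ with $2\psi(H_0)\le\epsilon$. For large $N$, Equation~\eqref{shat eq} gives $\hat s\ge s-\epsilon$. Then
\[ \hat s-g(\theta)-2\psi(H)-\epsilon\ge\theta\rho, \]
so statement (1) of Theorem~\ref{gen thm} is false whenever $\hat\rho\le\rho$. The probability in (b) is thus at most $e^{-2\epsilon^2N}+2^{-\clen}$, and $\clen\ge N$.

The last assertion is Poisson Schedule Lemma~\ref{sched lemma}.
\end{IEEEproof}

Part (a) limits the peak read rate and part (b) limits only the average, so the two constraints give the same capacity.

For Poisson failures, setting $1-\beta=\rho\ln(1+1/\rho)$ gives~\eqref{rhostar eq}, and hence $\rho^*(\beta)=(1-\beta)/T$. The inequality $T<\sinh T$ is equivalent to $1-2\beta<e^{-T}$. The inequality $\tanh(T/2)<T/2$ is equivalent to $2\beta<T$. Therefore
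\[ \frac{1-\beta}{\ln\frac1{1-2\beta}}<\rho^*(\beta)<\frac{1-\beta}{2\beta}, \]
the left inequality for all $\beta<1/2$ and the right one for all $\beta<1$. So neither bound in~\eqref{old eq} is tight at any overhead. Expanding~\eqref{rhostar eq} for small $\beta$ gives
\[ \rho^*(\beta)=\frac1{2\beta}-\frac23+O(\beta). \]

\subsection{Capacity at high read rates}

We now find what replaces the formula $1-\erate/(2\rrate)$ of~\cite{Luby16} when lifetimes are not exponential.

\begin{hightheorem}
\label{high thm}
Suppose $L$ has a density $f$ that is continuous at almost every point, and let $B=\int_0^\infty\sqrt{f(a)S(a)}\,da$. As $\rho\to\infty$,
\[ C_S(\rho)=1-\frac{B^2}{2\rho}+o\left(\frac1\rho\right). \]
Moreover $B\le1$, with equality only for $S(a)=e^{-a}$.
\end{hightheorem}
\begin{IEEEproof}
For a schedule $\ba$ and $u>0$, let $\ell_{\ba}(u)=u-\max\{a_i:i\ge0,\ a_i<u\}$. The maximum equals $\sum_{i\ge1}(a_i-a_{i-1})\mathbf{1}\{u>a_i\}$, so
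\begin{equation}
\label{loss eq}
1-A(\ba)=\E\,\ell_{\ba}(L).
\end{equation}

We first bound $1-C_S(\rho)$ from below. Let $I_1,\ldots,I_m$ be compact intervals in $(0,\infty)$ with disjoint interiors. Let $f_l$ and $S_l$ be the infima of $f$ and $S$ on $I_l$, and put $D=\sum_l|I_l|\sqrt{f_lS_l}$. Suppose $\ba$ has $n_l$ ages in the interior of $I_l$. They cut $I_l$ into $n_l+1$ pieces, and on each piece $\ell_{\ba}$ is at least the distance to the left endpoint. By convexity of the square,
\[ 1-A(\ba)\ge\sum_l\frac{f_l|I_l|^2}{2(n_l+1)}. \]
Also $Q(\ba)+m\ge\sum_lS_l(n_l+1)$. For $\theta\ge0$, the arithmetic-geometric mean inequality gives
\[ 1-A(\ba)+\theta(Q(\ba)+m)\ge\sqrt{2\theta}\,D. \]
Average this over a combination in~\eqref{C eq}, with $\theta=D^2/(2(\rho+m)^2)$. The result is
\[ 1-C_S(\rho)\ge\frac{D^2}{2(\rho+m)}. \]
Along dyadic partitions that exhaust $(0,\infty)$, the step function with values $\sqrt{f_lS_l}$ converges to $\sqrt{fS}$ at each continuity point of $f$. By Fatou's lemma, $D$ can be made arbitrarily close to $B$. Hence $\liminf\rho(1-C_S(\rho))\ge B^2/2$.

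For the other direction, fix $\eta>0$ and define
\[ \phi=\frac{\min\{\sqrt{f/S},\,1/\eta\}+\eta}{Z}, \]
where $f/S$ is taken as zero if $S=0$, and $Z$ is chosen so that $\int\phi S=1$. Then $Z\le B+\eta$, and
\[ \E\,\frac1{\phi(L)}\le Z\int\bigl(\sqrt{fS}+\eta f\bigr)\le(B+\eta)^2. \]
Let $\Phi(u)=\rho\int_0^u\phi$. Consider the infinite random schedule $a_i=\Phi^{-1}(U+i-1)$, with $U$ uniform on $(0,1)$. A change of variables gives $\E_UQ(\ba)=\rho\int\phi S=\rho$. Equation~\eqref{loss eq} and the inequality $A\le g(\theta)+\theta Q$ extend to this schedule by monotone convergence. Duality Lemma~\ref{dual lemma} therefore gives $C_S(\rho)\ge\E_UA(\ba)$.

For $0\le x<u$, we have $\ell_{\ba}(u)>x$ exactly when no $a_i$ lies in $[u-x,u)$. This has probability $(1-\rho\int_{u-x}^u\phi)^+$. Substituting $x=\xi/\rho$,
\[ \rho\,\E_U\ell_{\ba}(u)=\int_0^{\rho u}\Bigl(1-\rho\int_{u-\xi/\rho}^u\phi\Bigr)^+d\xi. \]
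The integrand is at most $(1-\xi\eta/Z)^+$. If $\phi$ is continuous at $u$, the integrand converges to $(1-\xi\phi(u))^+$ as $\rho\to\infty$. Almost surely $\phi$ is continuous at $L$. Dominated convergence and~\eqref{loss eq} now give
\[ \limsup\rho(1-C_S(\rho))\le\E\,\frac1{2\phi(L)}\le\frac{(B+\eta)^2}2. \]
Let $\eta\to0$.

Finally, $f$ and $S$ both have integral one. By the Cauchy-Schwarz inequality, $B\le1$, with equality exactly when $f=S$ almost everywhere. This means $S'=-S$ almost everywhere, and so $S(a)=e^{-a}$.
\end{IEEEproof}

For example, $B^2=8/9$ for lifetimes uniform on $[0,2]$, and $B^2=\pi/4$ for Weibull lifetimes of shape $1/2$. At the other extreme from Poisson failures, if $L=1$ with certainty then~\eqref{C eq} gives $C_S(\rho)=\min\{\rho,1\}$.

\section{Pooled repairer}
\label{pool sec}

We begin with a repairer for Poisson failures. It is simpler than the general one, and it writes each node only once. Each node is devoted to a single object, and all objects draw on a common pool of replacement nodes. A replacement node is thus filled soon after it is installed, and no space is held in reserve for objects that are not yet due for repair.

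\subsection{Rounds, cohorts and stripes}

Fix $\delta>0$. {\em Round} $q\ge0$ is the time interval $(q\delta,(q+1)\delta]$. For any integer $q$, {\em cohort} $q$ is the set of nodes installed during $((q-1)\delta,q\delta]$. Thus cohort $q$ is complete when round $q$ begins.

By (F1), for $j\ge0$, the node occupying a given slot at the end of round $q$ belongs to cohort $q-j$ with probability
\begin{equation}
\label{pj eq}
P_j=\int_{(j+1)\delta}^{(j+2)\delta}S(a)\,da.
\end{equation}
The slots are independent, so the number of survivors of any fixed set of cohorts is binomial. We use the Chernoff bound: a binomial variable with mean $\mu$ is less than $(1-\epsilon)\mu$ with probability at most $e^{-\epsilon^2\mu/2}$.

Let $w=\lceil\log_2N\rceil$. This section and the next need only $\clen\ge w$. Divide each node into $\sigma=\lfloor\clen/w\rfloor$ cells of $w$ bits, and assign to the slots distinct elements of the field of size $2^w$.

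An {\em object of dimension $k$} consists of $\sigma$ polynomials of degree less than $k$ over this field, called its {\em stripes}. It carries $k\sigma w$ bits of source data. A node {\em holds} stripe $u$ if its cell $u$ contains the value of that polynomial at the element assigned to its slot. This is a Reed-Solomon code: any $k$ nodes that hold a stripe determine it. A cohort holds a stripe if all its surviving nodes do, and it holds an object if it holds every stripe.

Each round has $\sigma$ {\em steps}. Step $u$ of round $q$ occurs at time $q\delta+u\delta/\sigma$ and handles only stripes numbered $u$. An interval of length $t$ contains at most $t\sigma/\delta+1$ steps. So if each step reads at most $k$ cells, the number of bits read in the interval is at most
\begin{equation}
\label{peak eq}
\frac{k\cdot\clen}{\delta}\,t+kw.
\end{equation}
A step is skipped if too few nodes are available for it. In both repairers $k\le N$, so interpolation and evaluation need only $O(N\log N)$ bits of memory.

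\subsection{Pooled repairer with Poisson failures}

\begin{pooltheorem}
\label{pool thm}
Let $S(a)=e^{-a}$, $\rho>0$, $0<\epsilon<1$ and $T=\ln(1+1/\rho)$. Let $n$ be a positive integer with $\delta=T/n\le1/2$, and put $p=\rho e^{-\delta}(1-e^{-\delta})$. There is a repairer with
\[ \xlen\ge\Bigl((1-\epsilon)\bigl(1-\tfrac32\delta\bigr)\rho TN-n\Bigr)(\clen-w) \]
that reads at most $\rho\erate t+Nw$ bits in every interval of length $t$ and writes each cell of each node at most once. For every $H>0$, the source data is recoverable throughout $[0,H]$ except with probability at most
\[ n\lceil H/\delta\rceil\,e^{-\epsilon^2Np/2}. \]
\end{pooltheorem}
\begin{IEEEproof}
Use $n$ objects of dimension $k=\lfloor(1-\epsilon)Np\rfloor$, indexed by the residues modulo $n$. Since
\[ \rho\delta\bigl(1-\tfrac32\delta\bigr)\le p\le\rho\delta, \]
the size $nk\sigma w$ of the source data is as claimed.

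The invariant is that, when round $q$ begins, every cohort $q'<q$ holds object $q'\bmod n$. The storer establishes it for $q=0$.

In step $u$ of round $q$, the repairer reads cell $u$ from any $k$ surviving nodes of cohorts $q-n,q-2n,\ldots$. It decodes stripe $u$ of object $q\bmod n$ and writes that stripe to the survivors of cohort $q$. If all steps succeed, the invariant holds for $q+1$. Each cohort is written in only one round. Since $k\le\rho\delta N$, the bound on reads follows from~\eqref{peak eq}.

Suppose the invariant holds when round $q$ begins. For $1\le j\le n$, object $(q-j)\bmod n$ is held throughout the round by cohorts $q-j,q-j-n,\ldots$. By~\eqref{pj eq}, the number of their nodes that survive the round is binomial with $N$ trials and success probability
\[ \sum_{i\ge0}P_{j+in}=\frac{e^{-(j+1)\delta}(1-e^{-\delta})}{1-e^{-T}}\ge\frac{e^{-\delta}(1-e^{-\delta})}{e^T-1}=p. \]
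If all $n$ of these counts are at least $k$, then every step succeeds and every object is recoverable throughout the round. Each count is less than $k$ with probability at most $e^{-\epsilon^2Np/2}$. The counts depend only on the failure sequences, so a union bound over $j$ and the first $\lceil H/\delta\rceil$ rounds completes the proof.
\end{IEEEproof}

For fixed $\rho$ and $H$ polynomial in $N$, take $\epsilon$ and $\delta$ to be sufficiently large multiples of $((\log N)/N)^{1/3}$. The probability of loss then tends to zero, and the size of the source data is within a factor $1-O(((\log N)/N)^{1/3})$ of Equation~\eqref{main eq}.

\section{Staircase repairer}
\label{stair sec}

With general lifetimes, cohorts of different ages decay at different rates. The staircase repairer therefore stores each object on a single cohort. An object of level $i$ is written to a cohort of age about $a_{i-1}$, and it is moved away when that cohort reaches age about $a_i$. The object is as large as the cohort is expected to be at the end of this period. The objects of level $i$ together fill the $i$th step of the staircase.

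\begin{stairtheorem}
\label{stair thm}
Let $\ba=(a_1,\ldots,a_n)$ be a nonempty schedule with $S(a_n)>0$. Let $0<\epsilon<1$ and $0<3\delta\le\min_i(a_i-a_{i-1})$. There is a repairer with
\[ \xlen\ge\Bigl((1-\epsilon)\bigl(A(\ba)-3\delta Q(\ba)\bigr)N-\frac{a_n}\delta\Bigr)(\clen-w) \]
that reads at most $Q(\ba)\erate t+Nw$ bits in every interval of length $t$. For every $H>0$, the source data is recoverable throughout $[0,H]$ except with probability at most
\[ \frac{a_n}{\delta}\,\lceil H/\delta\rceil\,e^{-\epsilon^2N\delta S(a_n)/2}. \]
\end{stairtheorem}
\begin{IEEEproof}
Let $j_0=0$, and for $i=1,\ldots,n$ let
\[ j_i=\lfloor a_i/\delta\rfloor-2,\qquad m_i=j_i-j_{i-1},\qquad k_i=\lfloor(1-\epsilon)N\delta S(a_i)\rfloor. \]
Then $m_i>(a_i-a_{i-1})/\delta-3\ge0$, so $m_i\ge1$. Level $i$ consists of $m_i$ objects of dimension $k_i$, indexed by the residues modulo $m_i$. The source data has $\sigma w\sum_im_ik_i$ bits, and
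\[ \sum_im_ik_i\ge(1-\epsilon)N\sum_i(a_i-a_{i-1}-3\delta)S(a_i)-j_n. \]
This gives the claimed size.

The invariant is the following. When round $q$ begins, for each $i$ and each $j$ with $j_{i-1}<j\le j_i$, cohort $q-j$ holds the level $i$ object with index $(q-j+j_{i-1})\bmod m_i$. This assigns exactly one cohort to every object, and at most one object to every cohort. The storer establishes the invariant for $q=0$.

In round $q$, for each $i$, the repairer moves the level $i$ object with index $q\bmod m_i$ from cohort $q-j_i$ to cohort $q-j_{i-1}$. Step $u$ has two parts.
\begin{enumerate}
\item For every $i$, read cell $u$ from $k_i$ survivors of cohort $q-j_i$, and decode stripe $u$ of the level $i$ object held there.
\item For every $i$, write this stripe to cell $u$ of the survivors of cohort $q-j_{i-1}$.
\end{enumerate}
Cohort $q-j_0=q$ holds no object when the round begins. For $i\ge2$, the stripe overwritten in cohort $q-j_{i-1}$ belongs to the level $i-1$ object being moved, and it was decoded in the first part of the step. So no stripe is overwritten before it has been read.

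If all steps succeed, then cohort $(q+1)-(j_{i-1}+1)$ holds the level $i$ object with index $q\bmod m_i$, and the other objects of that level have not moved. This is the invariant for $q+1$.

A step reads $\sum_ik_i\le N\delta Q(\ba)$ cells, and $3\delta Q(\ba)\le A(\ba)\le1$. The bound on reads follows from~\eqref{peak eq}.

Let $Z_{q,j}$ be the number of nodes of cohort $q-j$ that survive round $q$. It is binomial with mean $NP_j$. For $0\le j\le j_i$, we have $(j+2)\delta\le a_i$, and so~\eqref{pj eq} gives
\begin{equation}
\label{pjbound eq}
P_j\ge\delta S(a_i).
\end{equation}
Call round $q$ {\em good} if $Z_{q,j}\ge(1-\epsilon)NP_j$ for all $0\le j\le j_n$.

Suppose the invariant holds when a good round $q$ begins. By~\eqref{pjbound eq}, each cohort $q-j$ with $0\le j\le j_i$ has at least $k_i$ survivors throughout the round. Hence every step succeeds. At every moment of the round, each stripe of level $i$ is held by one of these cohorts, so the source data is recoverable.

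By the Chernoff bound and~\eqref{pjbound eq} with $i=n$, a round fails to be good with probability at most
\[ (j_n+1)\,e^{-\epsilon^2N\delta S(a_n)/2}. \]
Since $j_n+1\le a_n/\delta$, a union bound over the first $\lceil H/\delta\rceil$ rounds completes the proof.
\end{IEEEproof}

\section{Related work}
\label{related sec}

\subsection{Capacity bounds and liquid repairers}

The model, the capacity question, and the idea of emulating a repairer from the data it reads out of failing nodes are due to Luby~\cite{Luby16},~\cite{Luby21}. Those lower bounds use phases with a prescribed number of distinct failures, about $2\beta N$, which is the source of their restriction on $\beta$. Our Poisson bound uses an interval of optimized length and weights each read by the probability that its node fails within the interval. The bound for general lifetimes adds the averaging of cuts and the reduction to schedules.

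Lazy cyclic repair with long codes comes from liquid systems~\cite{Liquid}. Luby~\cite{Luby16} and Luby and Richardson~\cite{LR21} trace the inefficiency of the basic liquid system to storage that is left unused. Their repairers fill this storage with fragments intended for future nodes and copy the fragments into place later. The optimality result of~\cite{LR21} concerns the limit in which both $N$ and $\rrate$ grow.

Luby and Richardson also remark that the basic liquid system would nearly meet the earlier lower bound for small $\beta$ if its unused storage were not charged. Carrying out that accounting exactly gives the curve~\eqref{rhostar eq}, so the curve is implicit in their remark. We prove that no repairer, including those of~\cite{LR21}, improves on this curve at any overhead. The pooled repairer reaches it with all storage and all reads charged.

\subsection{Regenerating codes}

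Dimakis et al.~\cite{Dimakis} introduced cut arguments for repair traffic, in a model where a replacement node is filled once from a prescribed amount of helper data. As worked out in~\cite{Luby21}, their codes applied to a whole system attain $\rho=1/(2\beta)$ for $\beta\le1/2$, using local computation and periodic failure times. That guarantee holds for every order of failures. The smaller rate $\rho^*(\beta)$ relies on the failures being random.

Elishco and Barg~\cite{EB} study regenerating codes under random failures, with unequal bandwidths at different nodes, and bound their capacity through the time average of a minimum cut. Averaging a cut over time is thus not new here. In their model each failure is followed by a repair of that node from the other nodes, whereas our lower bounds allow any pattern of reads and writes.

\subsection{Checkpoint schedules}

Maximizing $A(\ba)-\theta Q(\ba)$ is a known scheduling problem. It is essentially the problem of saving the most expected work before a random interruption, when each save takes time $\theta$; see Coffman, Flatto and Kreinin~\cite{CFK} and Bhatt, Chung, Leighton and Rosenberg~\cite{BCLR}. The square-root density used in High Rate Theorem~\ref{high thm} appears in Keller's work on inspection schedules~\cite{Keller}. Our contribution is that this problem determines the capacity of distributed storage over all codes and repairers.

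Adapting redundancy to the age of disks has been proposed for practical systems~\cite{HeART}. Rounding by a random shift, the guessing proof of Kraft's inequality, and backward induction over independent components are standard techniques.

\section{Future work}

Our results are asymptotic in $N$, and the repairers are not tuned for systems of practical size. For Poisson failures, Theorem~\ref{poi thm} has an error term of order $N^{-1/2}$ at fixed confidence, while the pooled repairer comes within order $((\log N)/N)^{1/3}$ of capacity. The true second-order term is open, as is the best exponent $\gamma$ in Capacity Theorem~\ref{cap thm}.

The model charges only for the total read traffic. The pooled repairer writes no more than the size of each installed node, but the staircase repairer rewrites a node at each level. Both concentrate their traffic on part of the system in each round. It would be useful to know the capacity under limits on writes or on the bandwidth of individual nodes. Correlated failures and unknown lifetime distributions are also not covered.

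\section{Conclusions}

For independent node lifetimes with any distribution of finite mean, the source data capacity of a large system in steady state is the fraction $C_S(\rrate/\erate)$ of its storage. Reed-Solomon codes placed on cohorts of nodes approach this capacity, and adaptive reading and local computation cannot exceed it. For Poisson failures it is given by Equation~\eqref{main eq} at every read rate.

\end{document}
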